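# A Borichev–Tomilov theorem for non-linear damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paunonen and Seifert proved polynomial decay for contraction semigroups with monotone non-linear damping. They assume an observability inequality and, for the optimal rate, that the damping is linear to high order at the origin. We remove both assumptions: the resolvent bound for the linearly damped system is by itself necessary and sufficient. The equivalence extends to unbounded control operators, multivalued damping and non-polynomial rates. For damping that degenerates at the origin we find the optimal exponent.

## 1. Introduction

Let $X,U$ be complex Hilbert spaces, let $A$ generate a contraction semigroup $T(t)$ on $X$, let $B\in\mathcal B(U,X)$, and put $A_B=A-BB^*$. Consider
$$\dot x=Ax-B\phi(B^*x),\qquad x(0)=x_0, \tag{1}$$
under the standing assumption of Paunonen and Seifert [PS]:

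**(S)** $\phi:U\to U$ is monotone and Lipschitz on bounded sets, $\phi(0)=0$, and $\operatorname{Re}\langle\phi(y),y\rangle\gtrsim\|y\|^2$ for small $y$.

Their lower bound for large $y$ follows from (S) by monotonicity. Every $x_0\in X$ gives a unique mild solution, which is classical if $x_0\in D(A)$. The distance between two solutions is non-increasing, and so is $\|\dot x\|$ for a classical solution [PS, §1].

### Previous results

For $\phi=I$, the theorem of Borichev and Tomilov [BT] says that all classical solutions are $O(t^{-1/\alpha})$ if and only if
$$i\mathbb R\subset\rho(A_B)\quad\text{and}\quad\|(is-A_B)^{-1}\|\lesssim1+|s|^\alpha\quad(s\in\mathbb R). \tag{R$_\alpha$}$$
Other linear rates are treated in [BD, RSS].

For non-linear $\phi$, the best result I know is [PS, Theorem 2.1]. It assumes that, for some $\beta,\tau>0$,
$$\|(I-A)^{-\beta}x_0\|^2\lesssim\int_0^\tau\|B^*T(t)x_0\|^2\,dt\qquad(x_0\in X). \tag{O}$$
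It concludes that mild solutions tend to zero and that classical solutions are $O(t^{-1/(2\beta)})$. The rate $O(t^{-1/\alpha})$ is obtained if (O) and (R$_\alpha$) hold and, in addition,
$$\|\phi(y)-\kappa y\|\lesssim\|y\|^\gamma\ \text{ near }0,\quad\text{for some }\kappa>0,\ \gamma>1+\alpha/2. \tag{L}$$
Condition (R$_\alpha$) alone is shown there to suffice when $A$ is skew-adjoint with simple, uniformly separated eigenvalues. The case of unbounded $B$ is left open [PS, Remarks 2.2(d)].

Other work has different hypotheses or conclusions.

- Rates for non-linear damping are known when the linear system is exponentially stable [LT, AA, Ni, Ma], and under weak observability or in particular geometries [ABE, Ph].
- Hastir and Paunonen [HP] prove stability with unbounded control operators, without rates.
- The abstract criterion of [CDM] requires the dissipation to be coercive in the whole state.

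### The first new result

**Theorem 1.** *Assume (S) and let $\alpha>0$. The following are equivalent.*

*(a) Condition (R$_\alpha$) holds.*

*(b) For each $r>0$ there is $C_r$ such that, for all $x_0\in D(A)$ with $\|x_0\|\le r$,*
$$\|x(t)\|\le C_r(1+t)^{-1/\alpha}\|x_0\|_{D(A)}\qquad(t\ge0).$$

*In this case all mild solutions tend to zero, and $\|x(t)\|=O(t^{-\theta/\alpha})$ if $x_0\in D((I-A)^\theta)$ with $0<\theta<1$.*

*Suppose also that $\phi$ is strongly monotone near $0$, as it is whenever $\phi$ is $C^1$ near $0$. Then (a) is equivalent to each of the following.*

*(c) Every classical solution is $O(t^{-1/\alpha})$.*

*(d) Every classical solution is $o(t^{-1/\alpha})$.*

By the linear theory, (O) implies (R$_{2\beta}$); see [PS, Corollary 2.3] and [BT]. So Theorem 1 contains both parts of [PS, Theorem 2.1]. It removes (O) and (L), makes the estimate uniform, and adds the converse. Section 7 gives a wave equation for which (R$_{3/2}$) holds but (O) fails for every $\beta$ and $\tau$.

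The further new results are stated in the next section. Theorem 2 answers the question on unbounded $B$, and Theorem 3 treats degenerate damping. All the upper bounds come from one explicit estimate, Theorem 4.

## 2. Unbounded control operators and general rates

A **passive system** is a linear subspace $\Sigma\subset X\times X\times U\times U$ with the following properties.

- **(P1)** $\operatorname{Re}\langle f,x\rangle+\operatorname{Re}\langle v,y\rangle\le0$ for all $(x,f,v,y)\in\Sigma$.
- **(P2)** For all $g\in X$ and $w\in U$, some $(x,f,v,y)\in\Sigma$ has $x-f=g$ and $y-v=w$.
- **(P3)** The first components $x$ are dense in $X$.

Here $f$ stands for $\dot x$, $y$ is the output, and $v$ is the damping force.

Define the linearly damped generator by $A_1x=f$ if $(x,f,\eta,\eta)\in\Sigma$ for some $\eta$. This is single-valued. Indeed, if $(0,f,\eta,\eta)\in\Sigma$, then $\eta=0$ by (P1). Adding multiples of this element to any other shows that $f$ is orthogonal to all first components, so $f=0$. By (P1) and (P2), $A_1$ is m-dissipative, so it generates a contraction semigroup $T_1(t)$.

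**Examples.**

1. For (1), take $\Sigma=\{(x,Ax-Bv,v,B^*x):x\in D(A),\,v\in U\}$. Then (P2) is solved by $x=(I-A_B)^{-1}(g+Bw)$, and $A_1=A_B$.
2. Let $L$ be positive, self-adjoint and boundedly invertible on a Hilbert space $Z$. Let $V=D(L^{1/2})$ and $D\in\mathcal B(U,V^*)$. The equation $\ddot q+Lq+Dv=0$, $y=D^*\dot q$ corresponds to $X=V\times Z$ and
$$\Sigma=\{((q,q'),(q',-Lq-Dv),v,D^*q'):q,q'\in V,\ Lq+Dv\in Z\}.$$
Here (P2) is the Lax–Milgram problem $(I+L+DD^*)q'=g_2-Lg_1+Dw$. This covers boundary and point damping, with no admissibility assumption.
3. Every impedance passive system node (see [HP, §2]), with input $-v$, defines a passive system. Property (P2) holds because its transfer function satisfies $\operatorname{Re}G(1)\ge0$, so that $I+G(1)$ is invertible.

A **trajectory** is a Lipschitz function $x:[0,\infty)\to X$ such that for almost every $t$ there are *ports* $v,y$ with $(x(t),\dot x(t),v,y)\in\Sigma$. No measurability of the ports is assumed. A trajectory has **size at most $K$** if $\|x(0)\|\le K$ and $\|\dot x\|\le K$ a.e.

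Let $\phi$ be a maximal monotone relation on $U$ with $0\in\phi(0)$. A **solution** is a trajectory whose ports satisfy $v\in\phi(y)$. For $p\ge1$ we use the following local condition, where $c,\delta>0$:
$$\operatorname{Re}\langle v,y\rangle\ge c\|v+y\|^{p+1}\qquad\text{whenever }v\in\phi(y),\ \|v+y\|\le\delta. \tag{N$_p$}$$
Condition (S) implies maximal monotonicity and (N$_1$), since $\|y\|\le\|v+y\|\lesssim\|y\|$ near $0$. The map $\phi(y)=\|y\|^{p-1}y$ satisfies (N$_p$).

Existence and uniqueness of solutions are proved in Proposition 8. We measure decay by
$$\mathcal E_K(t)=\sup\{\|x(t)\|:x\text{ is a solution of size at most }K\}.$$

**Theorem 2.** *Let $\Sigma$ be a passive system and let $\phi$ satisfy (N$_1$).*

*(i) $i\mathbb R\subset\rho(A_1)$ if and only if $\mathcal E_K(t)\to0$ for some (equivalently, every) $K>0$.*

*(ii) Let $M:[1,\infty)\to[1,\infty)$ be an increasing bijection of positive increase, that is, $M(\lambda s)\gtrsim\lambda^\gamma M(s)$ for some $\gamma>0$ and all $\lambda,s\ge1$. The following are equivalent.*

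- *$i\mathbb R\subset\rho(A_1)$, and $\|(is-A_1)^{-1}\|\le M(C(1+|s|))$ for some $C\ge1$ and all $s\in\mathbb R$.*
- *$\mathcal E_K(t)=O(1/M^{-1}(t))$ for some (equivalently, every) $K>0$.*

For example, $M(s)=s^\alpha$ gives polynomial decay, and $M(s)=\exp(s-1)$ gives logarithmic decay.

**Theorem 3.** *Let $p\ge1$, $\alpha>0$ and*
$$\nu=\tfrac12\alpha(p+1)+p-1.$$

*(i) Suppose that $\phi$ satisfies (N$_p$), that $i\mathbb R\subset\rho(A_1)$, and that $\|(is-A_1)^{-1}\|\lesssim1+|s|^\alpha$. Then $\mathcal E_K(t)=O(t^{-1/\nu})$ for every $K>0$.*

*(ii) Suppose there are undamped modes $(e_n,is_ne_n,0,\eta_n)\in\Sigma$ with $\|e_n\|=1$, $s_n\in\mathbb R$, $|s_n|\to\infty$ and $\|\eta_n\|^2\lesssim|s_n|^{-\alpha}$. If $\phi(y)=\|y\|^{p-1}y$, then $\limsup_{t\to\infty}t^{1/\nu}\mathcal E_K(t)>0$ for every $K>0$.*

**Theorem 4.** *Let $i\mathbb R\subset\rho(A_1)$. Let $m\ge1$ be a non-decreasing function with $\|(is-A_1)^{-1}\|\le m(|s|)$. Let $H:[0,\infty)\to[0,\infty)$ be convex and vanish exactly at $0$, and put $\Lambda(r)=1+r/H(r)$. Let $x$ be a trajectory of size at most $K>0$ whose ports satisfy*
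$$H(\|y-v\|^2)\le\operatorname{Re}\langle v,y\rangle\quad\text{a.e.} \tag{2}$$
*Then, for every $S\ge1$,*
$$\|x(t)\|\le\frac KS\qquad\text{whenever}\qquad t\ge100\int_4^{8S}m(R)\,\Lambda\!\left(\frac{K^2}{2R^2m(R)}\right)\frac{dR}R.$$

Theorem 4 also covers slow resolvent growth. Under (N$_1$) one may take $H$ linear. Then $m(R)=O(\log^kR)$ with $k\ge0$ gives decay $O(\exp(-c\,t^{1/(k+1)}))$.

The idea of the proof is to replace the fixed observation time in (O) by a window whose length depends on the current amplitude. Applying Plancherel's theorem after a cut-off in time is a device of Burq and Zworski [BZ]; see [AT] for recent linear results relating decay and weak observability. The use of Jensen's inequality follows Lasiecka and Tataru [LT]. Lemma 5 is a form of the known bound $\|(is-A_B)^{-1}B\|^2\le\|(is-A_B)^{-1}\|$; compare [CPSST].

## 3. Proof of Theorem 4

We repeatedly use the identity
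$$4\operatorname{Re}\langle v,y\rangle=\|y+v\|^2-\|y-v\|^2. \tag{3}$$
It turns (P1) into
$$\|x+f\|^2+\|y+v\|^2\le\|x-f\|^2+\|y-v\|^2. \tag{4}$$
So the element in (P2) is unique, and it depends linearly and boundedly on $(g,w)$. Write its first component as $Eg+Fw$, with $E,F$ bounded. A triple $(x,f,w)$ then comes from an element of $\Sigma$ with $w=y-v$ exactly when
$$Fw=x-E(x-f). \tag{5}$$

**Lemma 5.** *Suppose $\|(is-A_1)^{-1}\|\le m$. If $(x,f,w)$ satisfies (5), then*
$$\|x\|\le m\|isx-f\|+\sqrt m\,\|w\|.$$

*Proof.* Subtract from $(x,f,v,y)$ the element $(x',A_1x',\eta',\eta')\in\Sigma$ with $x'=(is-A_1)^{-1}(isx-f)$. This leaves $w$ unchanged, and $\|x'\|\le m\|isx-f\|$. So we may assume that $f=isx$.

Put $z=(is-A_1)^{-1}x$, so that $(z,isz-x,\eta,\eta)\in\Sigma$ for some $\eta$. With $\lambda=1/(2m)$, the element
$$(x-\lambda z,\ is(x-\lambda z)+\lambda x,\ v-\lambda\eta,\ y-\lambda\eta)$$
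lies in $\Sigma$. By $\|z\|\le m\|x\|$, (P1) and (3),
$$\frac{\|x\|^2}{4m}\le\lambda\operatorname{Re}\langle x,x-\lambda z\rangle\le-\operatorname{Re}\langle v-\lambda\eta,y-\lambda\eta\rangle\le\frac{\|w\|^2}4.\qquad\square$$

Now let $x$ be as in Theorem 4. For almost every $t$, let $w(t)$ be the solution of least norm of (5) with $(x,f)=(x(t),\dot x(t))$. Then
$$w=\lim_{\varepsilon\downarrow0}(\varepsilon+F^*F)^{-1}F^*\big(x-E(x-\dot x)\big),$$
so $w$ is strongly measurable. The function $H$ is strictly increasing and unbounded. Hence (2) and (P1) give
$$H(\|w(t)\|^2)\le-\tfrac12\tfrac d{dt}\|x(t)\|^2\quad\text{a.e.} \tag{6}$$
In particular $\|x\|$ is non-increasing. The right-hand side of (6) is therefore at most $K^2$, so $w$ is bounded.

**Lemma 6.** *For all $t\ge0$ and $\ell,R>0$,*
$$\|x(t+\ell)\|\le\frac{\pi(m(R)+R^{-1})}\ell\|x(t)\|+\frac KR+\left(\frac{2m(R)}\ell\int_t^{t+\ell}\|w\|^2\right)^{1/2}.$$

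*Proof.* Let $\chi(\sigma)=\sin(\pi(\sigma-t)/\ell)$ on $[t,t+\ell]$, and $\chi=0$ elsewhere. The Fourier transforms in time satisfy
$$is\,\widehat{\chi x}-\widehat{\chi\dot x}=\widehat{\chi'x}.$$
For each $s$, the triple $(\widehat{\chi x},\widehat{\chi\dot x},\widehat{\chi w})(s)$ satisfies (5). For $|s|\le R$, Lemma 5 therefore gives
$$\|\widehat{\chi x}(s)\|\le m(R)\|\widehat{\chi'x}(s)\|+\sqrt{m(R)}\,\|\widehat{\chi w}(s)\|.$$
For $|s|>R$, the identity above gives
$$\|\widehat{\chi x}(s)\|\le R^{-1}\big(\|\widehat{\chi'x}(s)\|+\|\widehat{\chi\dot x}(s)\|\big).$$
By Minkowski's inequality and Plancherel's theorem,
$$\|\chi x\|_{L^2}\le(m(R)+R^{-1})\|\chi'x\|_{L^2}+R^{-1}\|\chi\dot x\|_{L^2}+\sqrt{m(R)}\,\|\chi w\|_{L^2}.$$
We have $\|\chi\|_{L^2}=\sqrt{\ell/2}$ and $\|\chi'\|_{L^2}=(\pi/\ell)\sqrt{\ell/2}$. Since $\|x\|$ is non-increasing and $\|\dot x\|\le K$, dividing by $\sqrt{\ell/2}$ gives the claim. $\square$

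*Proof of Theorem 4.* For $R\ge4$ put
$$a=\frac{8K}R,\qquad r=\frac{a^2}{128\,m(R)}=\frac{K^2}{2R^2m(R)},\qquad\ell=\ell(R)=64\,m(R)\Lambda(r).$$
Then $\ell\ge64\,m(R)$ and $\ell\ge a^2/(2H(r))$.

Suppose that $\|x(t)\|\le a$. By Jensen's inequality and (6),
$$H\!\left(\frac1\ell\int_t^{t+\ell}\|w\|^2\right)\le\frac{a^2}{2\ell}\le H(r).$$
So the mean of $\|w\|^2$ over the window is at most $r$, and Lemma 6 gives
$$\|x(t+\ell(R))\|\le\frac a4+\frac a8+\frac a8=\frac a2. \tag{7}$$

Put $R_j=2^{-j}\cdot8S$, and choose $n\ge1$ with $4\le R_n<8$. Then $\|x(0)\|\le8K/R_n$. Applying (7) successively with $R_n,\dots,R_1$ gives $\|x(t)\|\le K/S$ for $t\ge\sum_{j=1}^n\ell(R_j)$.

By convexity $\Lambda$ is non-increasing, so $\ell(R)$ is non-decreasing. Therefore
$$\sum_{j=1}^n\ell(R_j)\le\frac1{\log2}\int_4^{8S}\ell(R)\frac{dR}R.$$
Since $64/\log2<100$, the theorem follows. $\square$

## 4. Monotone damping

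By Minty's theorem, every $\xi\in U$ is uniquely of the form $y+v$ with $v\in\phi(y)$. The map $N\xi=y-v$ is non-expansive, and $N0=0$.

**Lemma 7.** *Assume (N$_p$). Then $\|N\xi\|\le\|\xi\|-2c\delta^p$ for $\|\xi\|\ge\delta$. Moreover, for all $v\in\phi(y)$ and $\xi=v+y$,*
$$\operatorname{Re}\langle v,y\rangle\ge\tfrac c2\min(\|\xi\|,\delta)^p\,\|\xi\|. \tag{8}$$
*Consequently, there is $c_K>0$ such that every solution of size at most $K$ satisfies*
$$\operatorname{Re}\langle v,y\rangle\ge c_K\|v+y\|^{p+1}\ge c_K\|y-v\|^{p+1}\quad\text{a.e.} \tag{9}$$

*Proof.* Let $\|\xi\|\ge\delta$ and $\xi'=\delta\xi/\|\xi\|$. By (3) and (N$_p$), $\delta^2-\|N\xi'\|^2\ge4c\delta^{p+1}$. Hence $\|N\xi'\|\le\delta-2c\delta^p$. Since $\|N\xi-N\xi'\|\le\|\xi\|-\delta$, the first claim follows.

Together with (3), this gives (8) for $\|\xi\|\ge\delta$. For smaller $\xi$, (8) follows from (N$_p$).

A solution of size at most $K$ has non-increasing norm, so (P1) gives $\operatorname{Re}\langle v,y\rangle\le K^2$. By (8), $\|\xi\|$ is bounded in terms of $K$. Using (8) again, and then (3), gives (9). $\square$

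Write $f\in\mathcal Ax$ if $(x,f,v,y)\in\Sigma$ for some $v\in\phi(y)$.

**Proposition 8.** *Assume (N$_p$). Then $\mathcal A$ is m-dissipative. If $f_0\in\mathcal Ax_0$, there is a unique solution with $x(0)=x_0$, and it satisfies $\|\dot x\|\le\|f_0\|$ a.e.*

*Proof.* Dissipativity follows by applying (P1) to differences and using the monotonicity of $\phi$.

Fix $g\in X$. Let $\Xi(w)$ be the value of $y+v$ for the element in (P2). By (4), the map $\xi\mapsto\Xi(N\xi)$ is non-expansive, and
$$\|\Xi(N\xi)\|^2\le\|g\|^2+\|N\xi\|^2.$$
For large $\varrho$ and $\|\xi\|\le\varrho$, Lemma 7 bounds the right-hand side by $\|g\|^2+(\varrho-2c\delta^p)^2\le\varrho^2$.

A non-expansive self-map of a closed ball in a Hilbert space has a fixed point (Browder's theorem). At a fixed point, $y-v=N(y+v)$, which means that $v\in\phi(y)$. Thus $I-\mathcal A$ is onto. The remaining assertions are the Kōmura–Kato theorem [Br, Théorème 3.1]. $\square$

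## 5. Lower bounds

For $c>0$, call a trajectory **$c$-sectorial** if its ports satisfy $\operatorname{Re}\langle v,y\rangle\ge c\|v+y\|^2$ a.e.

**Lemma 9.** *Let $z$ be $c$-sectorial, let $e\in D(A_1)$, and put $\zeta(t)=T_1(t)e$. Then*
$$\|z(t)-\zeta(t)\|^2\le\|z(0)-e\|^2+\frac1{4c}\min\big\{\|z(0)\|^2-\|z(t)\|^2,\ \|e\|^2-\|\zeta(t)\|^2\big\}.$$

*Proof.* Let $(\zeta,\dot\zeta,\eta,\eta)\in\Sigma$. By (P1),
$$\tfrac12\tfrac d{dt}\|z-\zeta\|^2\le Q:=-\operatorname{Re}\langle v-\eta,y-\eta\rangle.$$
By (3) and (P1),
$$Q\le\tfrac14\|y-v\|^2\le\tfrac1{4c}\operatorname{Re}\langle v,y\rangle\le-\tfrac1{8c}\tfrac d{dt}\|z\|^2.$$
Expanding $Q$ instead gives
$$Q\le\|\eta\|\|v+y\|-c\|v+y\|^2\le\tfrac1{4c}\|\eta\|^2\le-\tfrac1{8c}\tfrac d{dt}\|\zeta\|^2.$$
Now integrate each of the two resulting differential inequalities. $\square$

**Lemma 10.** *Let $c,\varrho>0$, and let $h(t)\to0$ as $t\to\infty$. Suppose that for each non-zero $e\in D(A_1)$ with $\|e\|+\|A_1e\|\le\varrho$ there is a $c$-sectorial trajectory $z$ with*
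$$\|z(0)-e\|\le\|e\|/4,\qquad\|z(t)\|\le h(t)\quad(t\ge0).$$
*Then $i\mathbb R\subset\rho(A_1)$. If moreover $h(t)\lesssim1/M^{-1}(t)$ for $t\ge1$, with $M$ as in Theorem 2, then $\|(is-A_1)^{-1}\|\le M(C(1+|s|))$ for some $C\ge1$.*

*Proof.* Suppose that $\|(is-A_1)e\|\le\varepsilon\|e\|$ with $e\ne0$ and $0<\varepsilon\le1$. Normalise so that $\|e\|=a:=\varrho/(2+|s|)$. Then the hypothesis applies to $e$.

Since $\|T_1(t)e-\exp(ist)e\|\le\varepsilon ta$, we have $\|T_1(t)e\|\ge(1-\varepsilon t)a$. For $\varepsilon t\le1$, Lemma 9 gives
$$\|z(t)\|\ge a\left(1-\varepsilon t-\Big(\frac1{16}+\frac{\varepsilon t}{2c}\Big)^{1/2}\right).$$
So there is $c_1>0$, depending only on $c$, such that
$$h(c_1/\varepsilon)\ge\frac a2=\frac\varrho{4+2|s|}. \tag{10}$$
For fixed $s$, this bounds $\varepsilon$ from below, so $is$ is not an approximate eigenvalue. Any point of $\sigma(A_1)\cap i\mathbb R$ lies on the boundary of the spectrum and would be one. Hence $i\mathbb R\subset\rho(A_1)$.

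If $h\lesssim1/M^{-1}$, then (10) gives $c_1/\varepsilon\le M(C'(1+|s|))$ for some $C'\ge1$. Therefore $\|(is-A_1)^{-1}\|\lesssim M(C'(1+|s|))$. Positive increase lets us absorb the implicit constant into the argument of $M$. $\square$

With unbounded control operators, $D(\mathcal A)$ may differ from $D(A_1)$. The next lemma corrects the initial data.

**Lemma 11.** *Assume (N$_p$). Let $(e,f_0,v_0,y_0)\in\Sigma$ with $e\ne0$. Suppose that $\|e\|,\|f_0\|\le L$ and*
$$-\operatorname{Re}\langle v-v_0,y-y_0\rangle\le L\|e\|\qquad\text{for all }v\in\phi(y).$$
*Then there is a solution $x$ of size at most $6L$ with $\|x(0)-e\|\le\|e\|/4$.*

*Proof.* Put $\lambda=\|e\|/(25L)$. By m-dissipativity there is $f\in\mathcal Ax_0$ with $x_0-\lambda f=e$. Applying (P1) to the difference of the two elements gives $\lambda\operatorname{Re}\langle f-f_0,f\rangle\le L\|e\|$.

Hence $\|f\|^2\le L\|f\|+25L^2$, so $\|f\|\le6L$. It follows that $\|x_0-e\|\le6\|e\|/25$. Now apply Proposition 8. $\square$

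## 6. Proofs of Theorems 1–3

### Proof of Theorem 2

*From the resolvent to decay.* Let $i\mathbb R\subset\rho(A_1)$ and $K>0$. By (9), Theorem 4 applies to all solutions of size at most $K$ with $H(r)=c_Kr$, so that $\Lambda$ is constant. The resolvent is bounded on compact subsets of $i\mathbb R$, so a majorant $m$ exists. Hence $\mathcal E_K(t)\to0$.

In (ii) we may take $m(R)=M(C(1+R))$. By positive increase,
$$\int_4^{8S}m(R)\frac{dR}R\lesssim M(16CS)\int_4^{8S}\Big(\frac R{8S}\Big)^\gamma\frac{dR}R\lesssim M(16CS).$$
Using positive increase again, we get $\mathcal E_K(t)\le K/S$ for $t\ge M(C'S)$. For large $t$, take $S=M^{-1}(t)/C'$.

*From decay to the resolvent.* Suppose that $\mathcal E_K(t)\to0$ for some $K$. Choose $0<\varrho\le c\delta/2$ so small that $L:=\varrho\max(1,1/(2c))\le K/6$.

Let $(e,A_1e,\eta,\eta)\in\Sigma$ with $0<\|e\|+\|A_1e\|\le\varrho$. By (P1), $\|\eta\|^2\le\varrho\|e\|$, and in particular $\|\eta\|\le c\delta/2$. For $v\in\phi(y)$ and $\xi=v+y$, inequality (8) gives
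$$-\operatorname{Re}\langle v-\eta,y-\eta\rangle\le\|\xi\|\Big(\|\eta\|-\frac c2\min(\|\xi\|,\delta)\Big)\le\frac{\|\eta\|^2}{2c}\le L\|e\|.$$
Lemma 11 provides a solution of size at most $K$ that starts within $\|e\|/4$ of $e$. By (9) it is $c_K$-sectorial. Lemma 10 with $h=\mathcal E_K$ completes both (i) and (ii). $\square$

### Proof of Theorem 3

(i) By (9), Theorem 4 applies with $H(r)=c_Kr^{(p+1)/2}$ and $m(R)=C(1+R^\alpha)$. For $R\ge4$,
$$m(R)\,\Lambda\!\left(\frac{K^2}{2R^2m(R)}\right)\lesssim_K R^{\alpha+(\alpha+2)(p-1)/2}=R^\nu.$$
So $\mathcal E_K(t)\le K/S$ for $t\ge C_KS^\nu$.

(ii) Put $L=K/6$, $a=L/|s_n|$ and $e=ae_n$. For $v=\|y\|^{p-1}y$ and any $\eta\in U$,
$$-\operatorname{Re}\langle v,y-\eta\rangle\le\|y\|^p(\|\eta\|-\|y\|)\le\|\eta\|^{p+1}.$$
For $\eta=a\exp(is_nt)\eta_n$, the right-hand side is at most $b_n:=Ca^2|s_n|^{-\nu}$, with $C$ independent of $n$ and $t$.

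For large $n$ we have $a\le L$ and $b_n\le La$. Lemma 11 then gives a solution $x$ of size at most $K$ with $\|x(0)-e\|\le a/4$. The function $\exp(is_nt)e$ is a trajectory with ports $0$ and $a\exp(is_nt)\eta_n$. Applying (P1) to the difference gives
$$\|x(t)-\exp(is_nt)e\|^2\le a^2/16+2b_nt.$$
At $t_n=|s_n|^\nu/(16C)$ this is less than $a^2/4$. Hence $\mathcal E_K(t_n)\ge a/2\gtrsim t_n^{-1/\nu}$. $\square$

### Proof of Theorem 1

Let $x_0\in D(A)$ with $\|x_0\|\le r$. The ports $y=B^*x$ and $v=\phi(y)$ are bounded in terms of $r$. By (8), the solution is $c_r$-sectorial, with $c_r$ depending only on $r$. Its size is at most
$$K=\|x_0\|+\|Ax_0-B\phi(B^*x_0)\|\lesssim_r\|x_0\|_{D(A)}.$$

*(a)⇒(b).* Apply Theorem 4 with $H(\sigma)=c_r\sigma$ and $m(R)=C(1+R^\alpha)$. Since $\Lambda$ is constant, $\|x(t)\|\le K/S$ for $t\ge C_r'S^\alpha$. Together with $\|x(t)\|\le K$, this gives (b).

*(b)⇒(a).* The graph norms of $A$ and $A_B$ are equivalent. Apply Lemma 10, taking for $z$ the solution that starts at $e$.

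*Mild solutions.* Let $x_0\in X$ and $t\ge1$. Put $\varepsilon=t^{-1/\alpha}$ and $z_0=\varepsilon^{-1}\int_0^\varepsilon T(\sigma)x_0\,d\sigma$. Then $\|z_0\|\le\|x_0\|$ and $Az_0=(T(\varepsilon)x_0-x_0)/\varepsilon$. Comparing $x$ with the solution that starts at $z_0$, and using (b), we obtain
$$\|x(t)\|\le C\Big(\varepsilon\|x_0\|+\sup_{0\le\sigma\le\varepsilon}\|T(\sigma)x_0-x_0\|\Big),$$
where $C$ depends on $\|x_0\|$. The right-hand side tends to zero. It is $O(\varepsilon^\theta)$ for $x_0\in D((I-A)^\theta)$ by [EN, §II.5].

Now let $\phi$ be strongly monotone on a ball around $0$. It is also Lipschitz there. So the difference of two classical solutions whose outputs stay in this ball is $c'$-sectorial, for a fixed $c'>0$.

*(a)⇒(d).* Let $x$ be a classical solution and let $t_1$ be large. Apply Lemma 9 to $z(t)=x(t_1+t+\varepsilon)-x(t_1+t)$ with $e=z(0)$. Divide by $\varepsilon^2$ and let $\varepsilon\to0$. This gives
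$$\|\dot x(t_1+t)-T_1(t)\dot x(t_1)\|^2\le\frac1{4c'}\big(\|\dot x(t_1)\|^2-\|\dot x(t_1+t)\|^2\big).$$
By the part already proved, applied with $\phi=I$, we have $T_1(t)\to0$ strongly. Put $d=\lim_{t\to\infty}\|\dot x(t)\|$. Letting $t\to\infty$ gives $4c'd^2\le\|\dot x(t_1)\|^2-d^2$. Letting $t_1\to\infty$ gives $d=0$.

Thus $\|x(t)\|_{D(A)}\to0$. Applying (b) from time $t/2$ yields (d).

*(d)⇒(c)* is trivial.

*(c)⇒(a).* Take an open ball around $0$ in $D(A)$ so small that all corresponding outputs stay in the region of strong monotonicity. It is covered by the relatively closed sets
$$\{x_0:\|x(t)\|\le n(1+t)^{-1/\alpha}\text{ for all }t\ge0\},\qquad n\in\mathbb N.$$
By Baire's theorem, one of these sets has an interior point $x_*$. For $e$ small in $D(A)$, let $z$ be the difference of the solutions starting at $x_*+e$ and $x_*$. Lemma 10 applies with $h(t)=2n(1+t)^{-1/\alpha}$ and gives (a). $\square$

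## 7. Applications

### Waves with non-linear viscous damping

Let $\Omega\subset\mathbb R^d$ be a bounded domain and let $0\le b\in L^\infty(\Omega)$. Consider
$$u_{tt}-\Delta u+b\,g(u_t)=0,\qquad u|_{\partial\Omega}=0. \tag{11}$$
Here $g:\mathbb R\to\mathbb R$ is continuous and non-decreasing, and $|r|^p\lesssim|g(r)|\lesssim|r|^{1/p}$ for $|r|\le1$, with $p\ge1$.

We take $X=H_0^1\times L^2$, $U=L^2(\Omega,b\,d\mathsf x)$ and $Bv=(0,bv)$, and $A$ is the wave generator. For saturating or superlinear $g$, the map $y\mapsto g(y)$ on $U$ does not satisfy (S). Theorem 4 still applies, since it needs (2) only along the trajectory.

**Corollary 12.** *Assume one of the following.*

1. *$|g(r)|\asymp|r|$ for $|r|\ge1$.*
2. *$d=2$, $b=\mathbf 1_\omega$ for a Lipschitz domain $\omega\subset\Omega$, and $g$ has at most polynomial growth.*

*If (R$_\alpha$) holds, then $\|(u,u_t)\|_X=O(t^{-1/\nu})$ uniformly for data in bounded subsets of $D(A)$, with $\nu$ as in Theorem 3. For $p=1$, this decay conversely implies (R$_\alpha$).*

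*Proof.* By the standard monotone theory of (11), such data give solutions of size at most some $K$. Their ports are $y=u_t$ and $v=g(y)$. They satisfy $\|y\|_{H_0^1}\le K$ and $P:=\int b\,y\,g(y)\le K^2$.

Where $|y|\le1$ we have $(|y|+|g(y)|)^{p+1}\lesssim y\,g(y)$. By Hölder's inequality,
$$\int_{|y|\le1}b\,(y^2+g(y)^2)\lesssim P^{2/(p+1)}.$$
In case 1, the corresponding integral over $\{|y|>1\}$ is $O(P)$.

In case 2, put $\psi=(|y|-\frac12)_+$, so that $\psi\lesssim y\,g(y)$. For large $q$, the two-dimensional Gagliardo–Nirenberg inequality gives
$$\int_{\omega\cap\{|y|>1\}}(y^2+g(y)^2)\lesssim\int_\omega\psi^q\lesssim\|\psi\|_{H^1(\omega)}^{q-1}\|\psi\|_{L^1(\omega)}\lesssim_KP.$$

In both cases $P\gtrsim_K(\|v\|+\|y\|)^{p+1}$. Theorem 4 now gives the rate, exactly as in the proof of Theorem 3(i).

For the converse, extend $g$ to $\mathbb C$ by $g(\operatorname{Re}z)+ig(\operatorname{Im}z)$. A complex solution is then a pair of real solutions. For $p=1$, those of size at most $K$ are uniformly sectorial, so Lemma 10 applies. $\square$

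**An example in which (O) fails.** Let $\Omega=(0,1)^2$ and $\omega=(0,\sigma)\times(0,1)$, with $0<\sigma<1$. Stahn [St] proved that the exact energy decay rate for linear damping is $t^{-4/3}$. Thus (R$_\alpha$) holds for $\alpha=3/2$ and for no smaller $\alpha$.

By Corollary 12, the energy decays like $t^{-4/3}$, with optimal exponent, for every continuous non-decreasing $g$ of polynomial growth with $g(r)\asymp r$ near $0$. This includes $\tanh r$ and $r+r^3$.

To see that (O) fails, take $0\ne\chi\in C_c^\infty(\sigma,1)$ and $k\in\pi\mathbb N$, and let $L$ be the positive Dirichlet Laplacian on $(0,1)$. The undamped wave
$$u=\sin(k\mathsf x_2)\,\big[\exp(it\sqrt{k^2+L})\chi\big](\mathsf x_1)$$
has $u_t=ik\exp(ikt)\sin(k\mathsf x_2)\,G(L)\chi$, where
$$G(\lambda)=\sqrt{1+\lambda/k^2}\,\exp\big(it(\sqrt{k^2+\lambda}-k)\big).$$
For $0\le t\le\tau$ and $\lambda\ge0$ we have $|G^{(j)}(\lambda)|\le C_{j,\tau}k^{-j}(1+\lambda)$. Any polynomial in $L$ applied to $\chi$ vanishes on $(0,\sigma)$. Taylor's formula at $\lambda=0$ therefore gives $\|u_t\|_{L^2(\omega)}=O(k^{1-j})$ for every $j$.

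On the other hand, the initial state satisfies $\|x_0\|\asymp k$ and $\|Ax_0\|\lesssim k^2$. By the spectral theorem, $\|(I-A)^{-\beta}x_0\|\gtrsim k^{1-\beta}$. Hence (O) fails for all $\beta$ and $\tau$.

### A string with a non-linear point damper

Consider
$$u_{tt}-u_{\mathsf{xx}}+\delta_{\mathsf x_0}\,\phi(u_t(\mathsf x_0,t))\ni0$$
on $(0,1)$ with Dirichlet conditions, where $\mathsf x_0$ is badly approximable. This is an instance of Example 2, with an unbounded control operator. The linear resolvent bound holds with $\alpha=2$ [CPSST, §6]. For every $\phi$ satisfying (N$_p$), Theorem 3 gives
$$\mathcal E_K(t)=O(t^{-1/(2p)}).$$
The undamped modes have $s_n=n\pi$ and $|\eta_n|=|\sin(n\pi\mathsf x_0)|$. By Dirichlet's approximation theorem, $|\eta_n|\le\pi/n$ for infinitely many $n$. So by Theorem 3(ii) this rate is optimal for $\phi(y)=|y|^{p-1}y$.

## References

- [AA] F. Alabau-Boussouira, K. Ammari, *Sharp energy estimates for nonlinearly locally damped PDEs via observability for the associated undamped system*, J. Funct. Anal. 260 (2011).
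- [ABE] K. Ammari, A. Bchatnia, K. El Mufti, *Stabilization of the nonlinear damped wave equation via linear weak observability*, NoDEA 23 (2016).
- [AT] K. Ammari, F. Triki, *Energy decay and weak observability for some evolution systems*, arXiv:2607.13502.
- [BD] C. Batty, T. Duyckaerts, *Non-uniform stability for bounded semi-groups on Banach spaces*, J. Evol. Equ. 8 (2008).
- [Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
- [BT] A. Borichev, Yu. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010).
- [BZ] N. Burq, M. Zworski, *Geometric control in the presence of a black box*, J. Amer. Math. Soc. 17 (2004).
- [CDM] M. M. Cavalcanti, V. N. Domingos Cavalcanti, J. E. Muñoz Rivera, *From linear to nonlinear: a resolvente criterion for polynomial stability of semigroups generated by monotone operators*, arXiv:2604.03811.
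- [CPSST] R. Chill, L. Paunonen, D. Seifert, R. Stahn, Yu. Tomilov, *Nonuniform stability of damped contraction semigroups*, Anal. PDE 16 (2023).
- [EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
- [HP] A. Hastir, L. Paunonen, *Well-posedness and stability of infinite-dimensional systems under monotone feedback*, arXiv:2503.16092.
- [LT] I. Lasiecka, D. Tataru, *Uniform boundary stabilization of semilinear wave equations with nonlinear boundary damping*, Differential Integral Equations 6 (1993).
- [Ma] S. Marx, *Semi-uniform stability estimates for impedance passive systems with saturated feedback*, arXiv:2607.01861.
- [Ni] S. Nicaise, *Stability properties of dissipative evolution equations with nonautonomous and nonlinear damping*, Rend. Mat. Appl. 43 (2022).
- [Ph] K. D. Phung, *Decay of solutions of the wave equation with localized nonlinear damping and trapped rays*, Math. Control Relat. Fields 1 (2011).
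- [PS] L. Paunonen, D. Seifert, *Polynomial stability of non-linearly damped contraction semigroups*, arXiv:2509.04275.
- [RSS] J. Rozendaal, D. Seifert, R. Stahn, *Optimal rates of decay for operator semigroups on Hilbert spaces*, Adv. Math. 346 (2019).
- [St] R. Stahn, *Optimal decay rate for the wave equation on a square with constant damping on a strip*, Z. Angew. Math. Phys. 68 (2017).
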